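\documentclass[12pt,reqno]{amsart}
\usepackage{amscd,amssymb,amsthm}
\title{Noncommutative Poincar\'e duality for boundary actions of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{note}[thm]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Dh}{\hat{\Delta}}
\newcommand{\Xb}{\bar X}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Let $Z$ be the boundary of an equivariant compactification of a discrete group $\Gamma$ which is small at infinity, and let $A=C(Z)\rtimes\Gamma$. Left and right translation on $\Gamma$ define an extension of $A\otimes A^{\rm op}$ by the compact operators. We determine exactly when it induces Poincar\'e duality, with or without coefficients, provided $\Gamma$ has a finite classifying space for proper actions and the action satisfies a strong form of the Baum--Connes conjecture. In topological $K$-theory the last hypothesis is not needed. Duality holds for all hyperbolic groups and for all CAT(0) groups with the Haagerup property. Among minimal convergence actions of countable groups on infinite compacta, duality with coefficients characterizes the actions of hyperbolic groups on their Gromov boundaries.
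\end{abstract}

\maketitle

\section{Introduction}

The Dirac operator of a closed spin$^c$ manifold identifies its $K$-theory with its $K$-homology. Connes \cite{Co} formulated this property for an arbitrary $C^*$-algebra $A$. One asks for a $K$-homology class $\Delta$ and a $K$-theory class $\Dh$ of $A\otimes A^{\rm op}$ which are inverse under the Kasparov product, and one then calls $A$ a Poincar\'e duality algebra. Dualities of this kind, sometimes between two different algebras, are known for Cuntz--Krieger algebras \cite{KP}, for Ruelle algebras \cite{KPW} and for certain self-similar actions \cite{BBG}.

Our starting point is a theorem of Emerson \cite[Theorem 41]{E1}. For a hyperbolic group $\Gamma$ and $A=C(\partial\Gamma)\rtimes\Gamma$, he obtained $\Delta$ from two copies of $A$ which commute in the Calkin algebra of $\ell^2\Gamma$, and $\Dh$ from the geodesic flow. He proved that they are inverse if $\Gamma$ is torsion-free and $\partial\Gamma$ has a continuous self-map without fixed points. Both hypotheses persist in the later work of Emerson and Nica \cite{EN}, who expected the second to be unnecessary. Emerson also observed \cite[Remark 24]{E1} that his extension exists for visual boundaries of nonpositively curved spaces, but that it might then fail to define a $KK$-class.

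In fact the extension exists for every \emph{corona} $Z$ of every countable group, that is, for the boundary of any metrizable equivariant compactification in which translates of finite sets become small at infinity. It always has a class $\Delta$ in $E$-theory. More generally it defines maps
$$\PD_B\colon K_*\bigl((B\otimes C(Z))\rtimes\Gamma\bigr)\longrightarrow E^\Gamma_{*+1}(C(Z),B)$$
for all $\Gamma$-$C^*$-algebras $B$, which reduce to cap product with $\Delta$ when $\Gamma$ acts trivially on $B$. So one may ask which coronas satisfy duality.

Suppose that $\Gamma$ has a finite model $X$ for its classifying space for proper actions. Then $Z$ compactifies $X$ to a space $\Xb=X\cup Z$. Suppose also, for the moment, that the action on $Z$ is amenable or that $\Gamma$ has the Haagerup property. We prove that \emph{all the maps $\PD_B$ are isomorphisms if and only if $\C\to C(\Xb)$ is a $KK^F$-equivalence for every finite subgroup $F$}. Furthermore, \emph{$\Delta$ makes $C(Z)\rtimes\Gamma$ a Poincar\'e duality algebra if and only if $\C\to C(\Xb)$ induces an isomorphism on the topological $K$-theory of $\Gamma$}. No curvature condition is involved. Duality follows for every hyperbolic group, for cocompactly cubulated groups and Coxeter groups acting on their visual boundaries, and for all other CAT(0) groups with the Haagerup property. For hyperbolic groups we show that the inverse of $\Delta$ is still the geodesic flow class, so that Emerson's theorem holds with both hypotheses deleted.

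Without the analytic assumption, the first criterion remains valid in topological $K$-theory. When it is met, there is a canonical $\Dh$ whose product with $\Delta$ is an idempotent, namely the projection onto the source of the assembly map. This extends the appearance of the $\gamma$-element in the calculation for the free group in \cite{E2}. We give a CAT(0) group for which $\Delta$ has no inverse, so some analytic assumption is needed. The general statement is Theorem \ref{main}.

We also prove a converse to Emerson's theorem, which needs neither a finiteness nor an analytic assumption. \emph{A minimal convergence action of a countable group on an infinite compactum satisfies duality with coefficients if and only if it is the boundary action of a hyperbolic group} (Theorem \ref{hyp}).

The method is to lift the extension. After tensoring with proper algebras, the two commuting actions of $C(Z)$ modulo compact operators come from two exactly commuting actions of $C(\Xb)$. This gives a map from the $K$-theory exact sequence of the pair $(\Xb,Z)$ to its $K$-homology exact sequence, in which $X$ and $\Xb$ change places. Every third arrow is the duality map, and the others are computed by the Green--Julg theorem for proper actions. No dilation of the extension is constructed; it was the dilation that required a fixed-point-free map in \cite{E1}.

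Several ingredients come from earlier work. For contractible $\Xb$ the first exact sequence is the Gysin sequence of Emerson and Meyer \cite{EM1}, and for hyperbolic groups the second appears in \cite{EN}. Dual Dirac classes were obtained from contractible compactifications in \cite{EM2}. The arrows which we compare with the duality map are closely related to the duality between $C^*_r\Gamma$ and $C_0(X)\rtimes\Gamma$ studied by Nishikawa and Proietti \cite{NP}. Duality of extensions in general is treated by Pennig and Sogabe \cite{PS}. Our converse rests on Bowditch's characterization of hyperbolic groups \cite{Bo}.

Sections 2 and 3 collect the bivariant $K$-theory and the formalism that we use. In Section 4 we construct the duality maps and state the theorems. Section 5 contains two reductions, and Section 6 the lifting and the proof of the criterion. Section 7 treats hyperbolic and convergence groups, and Section 8 the remaining examples.

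\section{Preliminaries on $KK$-theory and $E$-theory}

Throughout, $\Gamma$ is a countably infinite discrete group. All $C^*$-algebras occurring in bivariant groups are separable and trivially graded. Undecorated tensor products and crossed products are maximal. We write Kasparov products as compositions, and use one symbol for a homomorphism and its class. A sign $\pm$ depends only on degrees and conventions.

Since our extensions need not be semisplit, we use equivariant $E$-theory \cite{GHT} alongside Kasparov theory \cite{Ka}. There is a functor $KK^\Gamma\to E^\Gamma$ compatible with tensor products and with descent, which we denote by $j$. An equivariant extension $0\to I\to T\to Q\to0$ has a class in $E_1^\Gamma(Q,I)$. This class is natural for morphisms of extensions, is compatible with tensor products and descent, and gives the connecting maps of six-term exact sequences in both variables. In particular, an equivariant homomorphism from $Q$ to the Calkin algebra of a countably generated equivariant Hilbert $B$-module has a class in $E_1^\Gamma(Q,B)$. Nonequivariantly, $KK$ and $E$ agree when the first variable is nuclear. If $\Gamma$ acts trivially on $B'$, then descent followed by $B'\rtimes\Gamma\to B'$ gives an isomorphism
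\begin{equation}\label{GJ}
KK^\Gamma_*(B,B')\cong KK_*(B\rtimes\Gamma,B').
\end{equation}

A \emph{finite model} for $\Gamma$ is a cocompact $\Gamma$-simplicial complex $X$ which is a classifying space for proper actions. An \emph{$X$-algebra} is a $\Gamma$-$C_0(X)$-algebra; bounded continuous functions on $X$ act on it as central multipliers. Fix a nonnegative $c\in C_c(X)$ with $\sum_g g(c)^2=1$. Let $p=\sum_g c\,g(c)u_g$ be the associated projection in $C_0(X)\rtimes\Gamma$, and put $\mu(y)=j(y)\circ[p]$ for a morphism $y$ out of $C_0(X)$. We write $p_X^*$ for the inflation functor from $KK^\Gamma$ to $RKK^\Gamma(X)$. For an $X$-algebra $P$, tensoring with $P$ over $C_0(X)$ gives
$$\sigma_P\colon RKK^\Gamma_*(X;B,B')\to KK_*^\Gamma(P\otimes B,P\otimes B').$$
We quote the following results.

\begin{thm}\label{known}
Let $X$ be a finite model for $\Gamma$. There are an $X$-algebra $P$ of type I and a class $D\in KK_0^\Gamma(P,\C)$ with the following properties.
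\begin{enumerate}
\item[(a)] The class $p_X^*(D)$ is invertible, and $y\mapsto(D\otimes1)\circ\sigma_P(y)$ is an isomorphism $RKK^\Gamma_*(X;B,B')\to KK^\Gamma_*(P\otimes B,B')$.
\item[(b)] $K_*^\tp(\Gamma;B)\cong K_*((P\otimes B)\rtimes\Gamma)$, and $D$ induces the assembly map. A morphism $y$ in $KK^\Gamma$ is invertible on restriction to every finite subgroup if and only if $1_P\otimes y$ is invertible.
\end{enumerate}
Moreover, for any $X$-algebra $B$:
\begin{enumerate}
\item[(c)] The forgetful map and the map $\mu$ in
$$\mathcal RKK_*^\Gamma(X;C_0(X),B)\to KK^\Gamma_*(C_0(X),B)\xrightarrow{\ \mu\ }K_*(B\rtimes\Gamma)$$
are both isomorphisms.
\item[(d)] If $B$ is nuclear, then $KK_*^\Gamma(B,B')\cong E_*^\Gamma(B,B')$ for all $B'$.
\end{enumerate}
\end{thm}

Here $P$ is a suspension of the Kasparov dual of \cite[Theorem 29]{EM1}. For (a) and (b) see also \cite[Section 4]{EM4} and \cite{MN}. For (c) see \cite[Theorem 4.2]{EM3} and \cite{CEM}, and for (d) the appendix of \cite{KS}.

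By (a), $D\otimes1_B$ is invertible for every $X$-algebra $B$. By (a) and (d), if $B$ is nuclear, composition with $D\otimes 1_{B'}$ is an isomorphism
\begin{equation}\label{loc}
E_*^\Gamma(P\otimes B,P\otimes B')\cong E^\Gamma_*(P\otimes B,B').
\end{equation}
If $B$ is commutative, then $(P\otimes B)\rtimes\Gamma$ is an algebra over $X/\Gamma$ whose fibers are Morita equivalent to crossed products of type I algebras by finite groups. It is therefore of type I, and so is nuclear and satisfies the Universal Coefficient Theorem.

We need an explicit inverse in (c). For any $\Gamma$-algebra $B$, let $\Gamma$ act on $\ell^2(\Gamma,B)$ by $(U_h\xi)(g)=h(\xi(h^{-1}g))$. This action commutes with the representation
$$(\rho_B(bu_k)\xi)(g)=g(b)\xi(gk)$$
of $B\rtimes\Gamma$. Let $\lambda_h$ and $\rho_k$ be the left and right translations on $\ell^2\Gamma$, so that $(\lambda_h\xi)(g)=\xi(h^{-1}g)$ and $(\rho_k\xi)(g)=\xi(gk)$.

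\begin{note}\label{untwist}
Descent turns $\ell^2(\Gamma,B)$ into $\ell^2(\Gamma,B\rtimes\Gamma)$, on which $h\in\Gamma$ acts by $(h\xi)(g)=u_h\xi(h^{-1}g)$. As in \cite[Proposition 48]{E1}, we conjugate by the unitary $\xi(g)\mapsto u_g^{-1}\xi(g)$. Then $h$ becomes $1\otimes\lambda_h$, and $\rho_B(bu_k)$ becomes $bu_k\otimes\rho_k$. Scalar functions on $\Gamma$ are unchanged. Pointwise multiplication by a multiplier $f$ of $B$ becomes multiplication by $g\mapsto g^{-1}(f)$.
\end{note}

If $B$ is an $X$-algebra, then $f\otimes r\mapsto f\rho_B(r)$ represents $C_0(X)\otimes(B\rtimes\Gamma)$ by compact operators on $\ell^2(\Gamma,B)$, because $\|f\,g(b)\|\to0$ as $g\to\infty$. With the trivial action on $B\rtimes\Gamma$, this defines
$$\kappa_B\in\mathcal RKK_0^\Gamma(X;C_0(X)\otimes(B\rtimes\Gamma),B).$$
Compare the $(\gamma)$-morphism in \cite{NP}. For $x\in K_*(B\rtimes\Gamma)$ put $s_B(x)=\kappa_B\circ(1\otimes x)$.

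\begin{lemma}\label{inverse}
The map $s_B$ is inverse to the composition in Theorem \ref{known}(c).
\end{lemma}

\begin{proof}
It suffices to show that $j(\kappa_B)\circ([p]\otimes1)=1_{B\rtimes\Gamma}$. In the coordinates of Note \ref{untwist}, $p$ acts by the matrix $(g^{-1}(c)\,h^{-1}(c))_{g,h}$. This is $VV^*$ for the isometry $V\colon B\rtimes\Gamma\to\ell^2(\Gamma,B\rtimes\Gamma)$ given by $(Vr)(g)=g^{-1}(c)r$. Since $(bu_k\otimes\rho_k)V=Vbu_k$, the range of $p$ is the identity bimodule.
\end{proof}

\section{Formalism of Poincar\'e Duality}

A crossed product $A=C(Z)\rtimes\Gamma$ is isomorphic to $A^{\rm op}$ by $f\mapsto f$, $u_g\mapsto u_g^{-1}$. We use this to replace $A\otimes A^{\rm op}$ by $A\otimes A$. Let $\Delta\in E_1(A\otimes A,\C)$ be invariant under the flip.

\begin{defn}
For $\Dh\in K_1(A\otimes A)$, we call $(\Dh,\Delta)$ a \emph{Poincar\'e duality pair} if
$$(1_A\otimes\Delta)\circ(\Dh\otimes1_A)=1_A,\qquad(\Delta\otimes1_A)\circ(1_A\otimes\Dh)=-1_A.$$
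If such a $\Dh$ exists, we call $\Delta$ a \emph{fundamental class}.
\end{defn}

For nuclear $A$ these are equations in $KK$, and they are those of \cite[Definitions 10 and 12]{E1} with dimension shift $1$.

\begin{lemma}\label{formal}
The first equation implies the second. The class $\Delta$ is fundamental if and only if the cap product
$$K_*(B\otimes A)\to E_{*+1}(A,B),\qquad x\mapsto(1_B\otimes\Delta)\circ(x\otimes1_A),$$
is bijective for every $C^*$-algebra $B$.
\end{lemma}

\begin{proof}
Let $\Dh'$ be the flip of $\Dh$. Flipping the first equation gives $(\Delta\otimes1)\circ(1\otimes\Dh')=1$. The map $1\otimes\Delta\otimes1$ therefore sends $(\Dh\otimes1\otimes1)\circ\Dh'$ to $\Dh'$, and $(1\otimes1\otimes\Dh')\circ\Dh$ to $\Dh$. Odd classes anticommute, so $\Dh'=-\Dh$, and the second equation follows.

If both equations hold, then $y\mapsto(y\otimes1)\circ\Dh$ inverts the cap product up to sign. Conversely, take $B=A$ and let $\Dh$ be the preimage of $1_A$.
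\end{proof}

\section{The Main Theorems}

\begin{defn}
A \emph{corona} of $\Gamma$ is the remainder $Z$ of a metrizable compactification $\Gb=\Gamma\cup Z$ to which left translation extends, and whose metric satisfies $d(g,gk)\to0$ as $g\to\infty$, for each $k\in\Gamma$.
\end{defn}

Fix a corona $Z$ and put $A=C(Z)\rtimes\Gamma$. A tilde denotes any continuous extension of a function from $Z$ to $\Gb$, in one or several variables. Define two homomorphisms from $A$ to the Calkin algebra of $\ell^2\Gamma$. The first sends $u_k$ to $\rho_k$ and $\phi\in C(Z)$ to multiplication by $\tilde\phi(g^{-1})$. The second sends $u_h$ to $\lambda_h$ and $f\in C(Z)$ to multiplication by $\tilde f(g)$. They commute, by the definition of a corona.

\begin{defn}[Emerson]
Let $\Delta\in E_1(A\otimes A,\C)$ be the class of the product of these two homomorphisms.
\end{defn}

Inversion on $\Gamma$ exchanges the two homomorphisms, so $\Delta$ is invariant under the flip.

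We now introduce coefficients. For a $\Gamma$-algebra $B$ and a $\Gamma$-space $Y$, let
$$R_B(Y)=(B\otimes C_0(Y))\rtimes\Gamma,$$
with the trivial action of $\Gamma$. Let $\mathcal T$ be the algebra of pairs $(\psi,F)\in\ell^\infty\Gamma\oplus C(Z\times Z)$ such that $\psi(g)-\tilde F(g^{-1},g)\to0$ at infinity. It is an extension of $C(Z\times Z)$ by $c_0\Gamma$, and it carries two commuting actions of $\Gamma$. The first translates $\psi$ on the right and acts on the first variable of $F$. The second translates $\psi$ on the left and acts on the second variable.

Form the crossed product of $B\otimes\mathcal T$, using the given action on $B$ and the first action on $\mathcal T$. The map $(b\otimes\psi)u_k\mapsto\psi\rho_B(bu_k)$ identifies the ideal $(B\otimes c_0\Gamma)\rtimes\Gamma$ with the compact operators on $\ell^2(\Gamma,B)$, and carries the second action to $\mathrm{Ad}\,U$. We obtain an extension
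\begin{equation}\label{ext}
0\to\mathcal K(\ell^2(\Gamma,B))\to(B\otimes\mathcal T)\rtimes\Gamma\to R_B(Z)\otimes C(Z)\to0,
\end{equation}
equivariant for the second action. Its Busby map sends $(b\otimes\phi)u_k\otimes f$ to the class of the operator
\begin{equation}\label{busby}
\xi\longmapsto\bigl(g\mapsto\tilde\phi(g^{-1})\,\tilde f(g)\,g(b)\,\xi(gk)\bigr).
\end{equation}

\begin{defn}
Let $\Delta_B\in E_1^\Gamma(R_B(Z)\otimes C(Z),B)$ be the class of \eqref{ext}, and define
$$\PD_B\colon K_*(R_B(Z))\to E^\Gamma_{*+1}(C(Z),B),\qquad\PD_B(x)=\Delta_B\circ(x\otimes1).$$
If $\Gamma$ has a finite model $X$, let $\PD_B^\tp$ be the composition
\begin{align*}
K_*(R_{P\otimes B}(Z))\to K_*(R_B(Z))&\xrightarrow{\PD_B}E^\Gamma_{*+1}(C(Z),B)\\
&\longrightarrow E^\Gamma_{*+1}(P\otimes C(Z),B),
\end{align*}
whose outer arrows are induced by $D$. By Theorem \ref{known} this is a map
$$\PD_B^\tp\colon K_*^\tp(\Gamma;B\otimes C(Z))\to RKK_{*+1}^\Gamma(X;C(Z),B).$$
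\end{defn}

The corona compactifies any cocompact proper $\Gamma$-space $X$. Let $C(\Xb)$ consist of those $\phi\in C_b(X)$ for which there is $f\in C(\Gb)$ such that $\phi(gx)-f(g)\to0$ as $g\to\infty$, uniformly for $x$ in compact sets. Put $q(\phi)=f|_Z$. Every $f$ occurs, for instance with $\phi=\sum_gf(g)g(c)^2$. So there is an equivariant extension
\begin{equation}\label{bdry}
0\to C_0(X)\xrightarrow{\ i\ }C(\Xb)\xrightarrow{\ q\ }C(Z)\to0,
\end{equation}
whose class we denote by $\partial$. Equivariant maps and homotopies of cocompact proper spaces extend by the identity of $Z$. Hence all cocompact classifying spaces for proper actions give the same $\Xb$ up to equivariant homotopy equivalence. Let $\eps\colon\C\to C(\Xb)$ and $\iota=q\circ\eps\colon\C\to C(Z)$ be the unital maps.

\begin{defn}
Let $X$ be a finite model. The corona $Z$ is \emph{acyclic} if $\eps$ is a $KK^F$-equivalence for every finite subgroup $F$ of $\Gamma$. It satisfies \emph{condition} (BC) if $D\otimes1_{C(Z)}$ is invertible in $KK^\Gamma$.
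\end{defn}

If $\Xb$ is $F$-equivariantly contractible for each finite $F$, then $Z$ is acyclic. For torsion-free $\Gamma$, acyclicity just says that the reduced $K$-theory of $\Xb$ vanishes. Condition (BC) holds whenever $C(Z)$ is a retract in $KK^\Gamma$ of an $X$-algebra. This is so if the action on $Z$ is amenable, by Tu \cite{Tu}, or if $\Gamma$ has the Haagerup property, by Higson and Kasparov \cite{HK}.

\begin{thm}\label{main}
Let $\Gamma$ have a finite model $X$, let $Z$ be any corona of $\Gamma$, and let $A=C(Z)\rtimes\Gamma$.
\begin{enumerate}
\item For a given $\Gamma$-algebra $B$, the map $\PD^\tp_B$ is bijective if and only if both of the maps
\begin{align*}
\eps_*&\colon K^\tp_*(\Gamma;B)\to K_*^\tp(\Gamma;B\otimes C(\Xb)),\\
\eps^*&\colon KK_*^\Gamma(P\otimes C(\Xb),B)\to KK_*^\Gamma(P,B)
\end{align*}
are bijective. This happens for all $B$ if and only if $Z$ is acyclic.

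\item If $Z$ is acyclic, then $j(D\otimes1)\in E_0((P\otimes C(Z))\rtimes\Gamma,A)$ has a canonical left inverse $\zeta$, and there is a canonical $\Dh\in K_1(A\otimes A)$ with
$$(1_A\otimes\Delta)\circ(\Dh\otimes1_A)=j(D\otimes1)\circ\zeta.$$
Thus $(\Dh,\Delta)$ is a Poincar\'e duality pair if and only if $j(D\otimes1)$ is invertible.

\item Suppose that $Z$ satisfies {\rm (BC)}. Then $E^\Gamma_*(C(Z),B)=KK^\Gamma_*(C(Z),B)$, and $\PD_B$ is bijective for all $B$ if and only if $Z$ is acyclic. The class $\Delta$ is fundamental if and only if
$$\eps_*\colon K^\tp_*(\Gamma;\C)\to K_*^\tp(\Gamma;C(\Xb))$$
is bijective. In that case both $A$ and $C(Z)\rtimes_r\Gamma$ are also Poincar\'e duality algebras in $KK$-theory, with minimal tensor products.
\end{enumerate}
\end{thm}

An action on a compact metrizable space $Z$ is a \emph{convergence action} if every sequence of distinct elements has a subsequence $g_n$, with points $\xi,\eta\in Z$, such that $g_nz\to\xi$ locally uniformly for $z\ne\eta$. Then also $g_n^{-1}z\to\eta$ locally uniformly for $z\neq\xi$. If the action is minimal and $Z$ is infinite, then $Z$ is perfect, and it is a corona in which $g_n\to\xi$ and $g_n^{-1}\to\eta$ for such sequences. To see this, fix a nonatomic probability measure $\nu$ on $Z$ and take the closure of $\{(g,g\nu)\}$ in $(\Gamma\cup\{\infty\})\times\mathrm{Prob}(Z)$. For a nonelementary hyperbolic group acting on its boundary, this gives the Gromov compactification.

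\begin{thm}\label{hyp}
\begin{enumerate}
\item Let $\Gamma$ be any infinite hyperbolic group and let $Z=\partial\Gamma$. Then $\PD_B$ is bijective for every $B$, and Emerson's geodesic flow class forms a Poincar\'e duality pair with $\Delta$.

\item Let a countable group $\Gamma$ act minimally as a convergence group on an infinite compact metrizable space $Z$. If $\PD_{C(Z)}$ is surjective, then $\Gamma$ is hyperbolic and $Z$ is equivariantly homeomorphic to $\partial\Gamma$. The same conclusion holds if $\Gamma$ has a finite model, $Z$ satisfies {\rm (BC)}, and $\Delta$ is a fundamental class.
\end{enumerate}
\end{thm}

\section{Two Reductions}

The first reduction replaces $A$ by the $\Gamma$-algebra $C(Z)$. Define
$$\nabla_B\colon R_B(Z)\to(B\rtimes\Gamma)\otimes A,\qquad(b\otimes\phi)u_k\mapsto bu_k\otimes\phi u_k.$$

\begin{lemma}\label{descent}
For $x\in K_*(R_B(Z))$ we have
$$j(\PD_B(x))=(1_{B\rtimes\Gamma}\otimes\Delta)\circ\bigl((\nabla_B\circ x)\otimes1_A\bigr).$$
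If $\Gamma$ acts trivially on $B$, then $j(\PD_B(x))$ followed by $B\rtimes\Gamma\to B$ is the cap product of $x\in K_*(B\otimes A)$ with $\Delta$.
\end{lemma}

\begin{proof}
The class $j(\Delta_B)$ is given by a homomorphism from $R_B(Z)\otimes A$ to the Calkin algebra of $\ell^2(\Gamma,B\rtimes\Gamma)$. By \eqref{busby} and Note \ref{untwist}, this is unitarily equivalent to
$$(b\otimes\phi)u_k\otimes fu_h\longmapsto bu_k\otimes\tilde\phi(g^{-1})\rho_k\,\tilde f(g)\lambda_h.$$
Hence $j(\Delta_B)=(1\otimes\Delta)\circ(\nabla_B\otimes1_A)$. For a trivial action, $\nabla_B$ followed by $B\rtimes\Gamma\to B$ is the identity of $B\otimes A$.
\end{proof}

The second reduction replaces $B$ by the $X$-algebra $P\otimes B$.

\begin{lemma}\label{natural}
For $y\in KK_0^\Gamma(B,B')$ we have $\PD_{B'}(j(y\otimes1)\circ x)=y\circ\PD_B(x)$. In particular, for $x\in K_*(R_{P\otimes B}(Z))$,
$$\PD_B^\tp(x)=(D\otimes1_B)\circ\PD_{P\otimes B}(x)\circ(D\otimes1_{C(Z)}).$$
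\end{lemma}

\begin{proof}
An equivariant homomorphism $y$ induces a morphism of the extensions \eqref{ext}, which is $y\otimes1$ on the ideals $B\otimes\mathcal K(\ell^2\Gamma)$. This proves the formula for homomorphisms. Every morphism in $KK^\Gamma$ is a product of classes of homomorphisms and inverses of such classes \cite{Me}.
\end{proof}

\section{Alternative Description of $\Delta_B$, and Proof of Theorem \ref{main}}

Fix a finite model $X$ and a point $x_0\in X$. We also write $i$, $q$, $\partial$ for the maps and the class of the extension $0\to R_B(X)\to R_B(\Xb)\to R_B(Z)\to0$ induced by \eqref{bdry}.

Let $B$ be an $X$-algebra. Then $C(\Xb)$ acts by central multipliers on both $P$ and $B$. For $e\in P$, $b\in B$ and $\phi,f\in C(\Xb)$, define an operator on $\ell^2(\Gamma,P\otimes B)$ by
\begin{equation}\label{Phi}
\bigl(\Phi(e\otimes(b\otimes\phi)u_k\otimes f)\xi\bigr)(g)=\bigl(g(\phi)e\otimes f\,g(b)\bigr)\,\xi(gk).
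\end{equation}

\begin{lemma}\label{lift}
Formula \eqref{Phi} defines an equivariant representation $\Phi$ of $P\otimes R_B(\Xb)\otimes C(\Xb)$. Modulo compact operators it equals $1\otimes q\otimes q$ followed by the Busby map of the tensor product of $P$ with \eqref{ext}.
\end{lemma}

\begin{proof}
Let $P$ act pointwise on the factor $P$, and let the last copy of $C(\Xb)$ act pointwise on the factor $B$. Both actions are equivariant. The multiplication operators $g\mapsto g(\phi)\otimes g(b)$ and the right translations form a covariant pair which commutes with every $U_h$. The three representations so obtained commute by centrality, and $\Phi$ is their product.

For the second assertion we may take $e$ and $b$ supported over a compact set $K\subset X$. Then
\begin{align*}
\|g(\phi)e-\phi(g^{-1}x_0)e\|&\le\|e\|\sup_{x\in K}|\phi(g^{-1}x)-\phi(g^{-1}x_0)|,\\
\|f\,g(b)-f(gx_0)g(b)\|&\le\|b\|\sup_{x\in K}|f(gx)-f(gx_0)|.
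\end{align*}
Both right-hand sides tend to $0$ as $g\to\infty$. Multiplication by an element of $c_0(\Gamma,P\otimes B)$ is compact, so the claim follows by comparison with \eqref{busby}.
\end{proof}

In particular $\Phi$ takes compact values when either copy of $\Xb$ is replaced by $X$. The two restrictions define classes
\begin{align*}
\alpha&\in E_0^\Gamma\bigl(P\otimes R_B(X)\otimes C(\Xb),\,P\otimes B\bigr),\\
\beta&\in E_0^\Gamma\bigl(P\otimes R_B(\Xb)\otimes C_0(X),\,P\otimes B\bigr).
\end{align*}
They satisfy
\begin{align}
\alpha\circ(1\otimes1\otimes i)&=\beta\circ(1\otimes i\otimes1),\label{sq1}\\
(1_P\otimes\Delta_B)\circ(1\otimes q\otimes1)&=\beta\circ(1\otimes1\otimes\partial),\label{sq2}\\
(1_P\otimes\Delta_B)\circ(1\otimes1\otimes q)&=\alpha\circ(1\otimes\partial\otimes1).\label{sq3}
\end{align}
Indeed, \eqref{sq1} holds for the homomorphisms themselves. For the others, regard the domain of $\Phi$ as an extension whose ideal is the domain of $\beta$, respectively of $\alpha$. By Lemma \ref{lift}, $\Phi$ gives a morphism from this extension to the tensor product of $P$ with \eqref{ext}, and we apply naturality of extension classes.

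Setting $f=1$ or $\phi=1$ in \eqref{Phi}, we recognize the cycles of Section 2. Up to the order of tensor factors,
\begin{equation}\label{ends}
\alpha\circ(1\otimes1\otimes\eps)=\sigma_P(\kappa_{B\otimes C_0(X)}),\qquad
\beta\circ(1\otimes j(1_B\otimes\eps)\otimes1)=1_P\otimes\kappa_B.
\end{equation}
Here $B\otimes C_0(X)$ is an $X$-algebra through its second factor, so that $s_{B\otimes C_0(X)}$ maps $K_*(R_B(X))$ to $RKK_*^\Gamma(X;\C,B)$.

\begin{note}
For $f=1$, neither \eqref{Phi} nor the proofs of Lemma \ref{lift} and \eqref{sq3} use the action of $C_0(X)$ on $B$. Hence for \emph{every} $\Gamma$-algebra $B$ and every $x\in K_*(R_B(Z))$,
\begin{equation}\label{index}
1_P\otimes(\PD_B(x)\circ\iota)=\sigma_P\bigl(s_{B\otimes C_0(X)}(\partial\circ x)\bigr).
\end{equation}
\end{note}

Put $F_*(Y)=K_*(R_B(Y))$ and $G_*(Y)=E_*^\Gamma(P\otimes C_0(Y),B)$.

\begin{prop}\label{ladder}
Let $B$ be an $X$-algebra. The map
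$$\mathsf d\colon F_*(Z)\to G_{*+1}(Z),\qquad\mathsf d(x)=\PD_B(x)\circ(D\otimes1),$$
is bijective if and only if $\eps_*\colon F_*(\mathrm{pt})\to F_*(\Xb)$ and $\eps^*\colon G_*(\Xb)\to G_*(\mathrm{pt})$ are bijective.
\end{prop}

\begin{proof}
Let $\mathsf a(x)=(D\otimes1)\circ\alpha\circ(1\otimes x\otimes1)$, and define $\mathsf b$ likewise from $\beta$. The map $\mathsf d$ is given by the same formula with $1_P\otimes\Delta_B$. By \eqref{sq1}--\eqref{sq3}, the following diagram of long exact sequences commutes up to sign:
$$\begin{CD}
F_*(X)@>{i}>>F_*(\Xb)@>{q}>>F_*(Z)@>{\partial}>>F_{*+1}(X)\\
@V{\mathsf a}VV @V{\mathsf b}VV @V{\mathsf d}VV @V{\mathsf a}VV\\
G_*(\Xb)@>{i^*}>>G_*(X)@>{\partial^*}>>G_{*+1}(Z)@>{q^*}>>G_{*+1}(\Xb).
\end{CD}$$
By \eqref{ends},
$$\eps^*\mathsf a(x)=(D\otimes1)\circ\sigma_P(s_{B\otimes C_0(X)}(x)),\qquad
\mathsf b(\eps_*x)=s_B(x)\circ(D\otimes1_{C_0(X)}).$$
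Lemma \ref{inverse} and Theorem \ref{known} show that $\eps^*\mathsf a$ and $\mathsf b\eps_*$ are always bijective. Thus $\mathsf a$ is injective, and is bijective exactly when $\eps^*$ is. Similarly $\mathsf b$ is surjective, and is bijective exactly when $\eps_*$ is. If both are bijective, so is $\mathsf d$, by the Five Lemma.

Conversely, let $\mathsf d$ be bijective and suppose that $\mathsf bx=0$. Then $\mathsf dqx=0$, so $qx=0$ and $x=iy$ for some $y$. Since $i^*\mathsf ay=0$ and $\mathsf d$ is surjective, there is $z$ with $\mathsf ay=q^*\mathsf dz=\pm\mathsf a\partial z$. As $\mathsf a$ is injective, $y=\pm\partial z$, whence $x=0$. So $\mathsf b$ is bijective, and the Five Lemma shows that $\mathsf a$ is too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Apply Proposition \ref{ladder} to $P\otimes B$. By Lemma \ref{natural}, \eqref{loc} and Theorem \ref{known}(b),(d), this gives the criterion for a fixed $B$. If $Z$ is acyclic, then $1_P\otimes\eps$ is invertible, so the criterion is always met. If it is always met, then $1_P\otimes\eps$ is invertible by the Yoneda Lemma, so $Z$ is acyclic.

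(2) Write $C=C(Z)$. By (1) there is a unique $x\in K_1(R_{P\otimes C}(Z))$ with $\PD_C^\tp(x)=D\otimes1_C$. Put $\eta=\PD_{P\otimes C}(x)\in E_0^\Gamma(C,P\otimes C)$. Lemma \ref{natural} gives $(D\otimes1)\circ\eta\circ(D\otimes1)=D\otimes1$, so $\eta\circ(D\otimes1)=1$ by \eqref{loc}. Let $x'$ be the image of $x$ in $K_1(R_C(Z))$, and set $\zeta=j(\eta)$ and $\Dh=\nabla_C\circ x'$. By Lemmas \ref{descent} and \ref{natural},
$$(1\otimes\Delta)\circ(\Dh\otimes1)=j(\PD_C(x'))=j(D\otimes1)\circ\zeta.$$
The last assertion follows from Lemma \ref{formal}.

(3) Under (BC), Theorem \ref{known}(d) applies to $C(Z)$ through its equivalence with $P\otimes C(Z)$, and the outer arrows in the definition of $\PD_B^\tp$ are isomorphisms. So the first assertion follows from (1). Also $A$ and $C(Z)\rtimes_r\Gamma$ are $KK$-equivalent, by descent, to the nuclear algebra $A_P=(P\otimes C(Z))\rtimes\Gamma$. By \eqref{GJ} and Lemmas \ref{formal} and \ref{descent}, the class $\Delta$ is therefore fundamental if and only if $\PD_B^\tp$ is bijective for all $B$ with trivial action.

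If this holds, then $\eps_*$ is bijective, by (1) with $B=\C$. Conversely, suppose that $\eps_*$ is bijective for $B=\C$. Then
$$j(1_P\otimes\eps)\colon P\rtimes\Gamma\to(P\otimes C(\Xb))\rtimes\Gamma$$
is a $KK$-equivalence, by the Universal Coefficient Theorem. For $B$ with trivial action, the first map in (1) is induced by $j(1_P\otimes\eps)\otimes1_B$. By \eqref{GJ}, the second is composition with $j(1_P\otimes\eps)$. Both are bijective, so $\Delta$ is fundamental.

Finally, a duality pair for $A$ transports to one for $A_P$. This is a duality pair in $KK$, since $A_P$ is nuclear. It transports in turn along the $KK$-equivalences to $A$ and to $C(Z)\rtimes_r\Gamma$, with minimal tensor products.
\end{proof}

\section{Proof of Theorem \ref{hyp}}

Let $\Gamma$ be hyperbolic, $Z=\partial\Gamma$ and $C=C(Z)$. The Rips complex $X_N$ is the space of probability measures on $\Gamma$ whose support has diameter at most $N$. It is a finite model for all large $N$ \cite{MS}, and we fix such an $X=X_N$. The action on $Z$ is amenable \cite{Ad}, so (BC) holds. The next lemma is essentially known \cite{BM,RS,EM1}; we include a proof of the form that we need.

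\begin{lemma}\label{contract}
For every finite subgroup $F$, the space $\Xb$ is $F$-equivariantly contractible.
\end{lemma}

\begin{proof}
For $y\in\Xb$ consider the geodesics in the Cayley graph which start at the identity and run to $y$, if $y\in Z$, or run to a point of the support of $y$ and stop there, if $y\in X$. Let $S_n(y)$ be the set of their positions at time $n$. By thinness of triangles there is $R$ such that, for each $n$, every point of $\Xb$ has a neighborhood over which the union of the sets $S_n(y)$ has diameter at most $R$. A partition of unity gives continuous maps $h_n$ from $\Xb$ to finitely supported probability measures, with $h_n(y)$ supported within $R$ of $S_n(y)$. Averaging over $F$ makes them equivariant, and increases $R$ by an amount independent of $n$. Interpolating linearly, we obtain $F$-maps $h_t\colon\Xb\to X_M$, $t\geq0$, for some $M\ge N$.

Let $l(y)=\int\mathrm{dist}(g,F)\,dy(g)$ for $y\in X$, using the word metric. For $y\in Z$ let $l(y)=\infty$ and $h_\infty(y)=y$. Then $H_t(y)=h_{\min(t,l(y))}(y)$ is an $F$-homotopy $\Xb\times[0,\infty]\to\Xb_M$. It is continuous because $h_{t_n}(y_n)\to y$ whenever $y_n\to y\in Z$ and $t_n\to\infty$. The map $H_\infty$ fixes $Z$ and moves points of $X$ a bounded distance, and $H_0$ has bounded image. So after enlarging $M$, linear homotopies join $H_\infty$ to the inclusion, and $H_0$ to the constant map at the uniform measure on $F$. The inclusion $\Xb\to\Xb_M$ is an equivariant homotopy equivalence, and the lemma follows.
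\end{proof}

By Theorem \ref{main}(3), all the maps $\PD_B$ are bijective and $\Delta$ is fundamental. It remains to identify its inverse.

Let $W$ be the complement of the diagonal in $Z\times Z$. The geodesic flow space $G\Gamma$ is a principal $\R$-bundle over $W$. It has a proper cocompact action of $\Gamma$ which commutes with the flow $r\mapsto r+t$ and covers the action on $W$. There is a proper equivariant map $e\colon G\Gamma\to X$ carrying the flow line over $(a,b)$ to a quasi-geodesic from $a$ to $b$, with uniform constants. See \cite[8.3]{Gr}, \cite[Theorem 60]{Mi} and \cite[Lemma 30]{E1}. These properties do not require $\Gamma$ to be torsion-free.

The operator $-\sqrt{-1}\,d/dt$ along the flow lines has a class in $KK_1^\Gamma(C_0(G\Gamma),C_0(W))$. Composing it with $e^*$ and with the inclusion of $C_0(W)$ in $C\otimes C$ gives
$$\omega\in KK_1^\Gamma(C_0(X),C\otimes C).$$
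Put $\delta=\mu(\omega)\in K_1(R_C(Z))$. This comes from the equivariant index of our operator in $K_1(C_0(W)\rtimes\Gamma)$. That index is represented by the generator of the flow on the completion of $C_c(G\Gamma)$ to a Hilbert $C_0(W)\rtimes\Gamma$-module, which is the cycle of \cite[Definition 37]{E1}. Thus Emerson's class \cite[Definition 40]{E1} is $\Dh=\pm\nabla_C\circ\delta$.

Let $m\colon C\otimes C\to C$ be multiplication. By (BC), two morphisms out of $C$ are equal as soon as they become equal after tensoring with $1_P$.

\begin{lemma}\label{endpoints}
We have $\omega\circ\partial=\pm(\iota\otimes1_C-1_C\otimes\iota)$ in $E_0^\Gamma(C,C\otimes C)$.
\end{lemma}

\begin{proof}
The action on $X\times W$ is proper. Averaging a section with a cut-off function therefore gives an equivariant section $s$ of the affine bundle $X\times G\Gamma\to X\times W$. Regard $s$ as a map to $G\Gamma$, and define
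$$H\colon X\times Z\times Z\times[-\infty,\infty]\to\Xb$$
as follows. Put $H(x,a,b,t)=e(s(x,a,b)+t)$ if $a\ne b$ and $t$ is finite. Give $H$ the value $a$ if $t=-\infty$ or $a=b$, and the value $b$ if $t=\infty$. This map is equivariant. It is continuous by stability of quasi-geodesics. Indeed, if $a_n\to a$ and $b_n\to a$, then the quasi-geodesics from $a_n$ to $b_n$ converge uniformly to $a$ in $\Xb$. If instead $a_n\to a$, $b_n\to b\neq a$ and $x_n\to x$, then the points $e(s(x_n,a_n,b_n))$ stay bounded, so the values at times $t_n\to\pm\infty$ tend to $b$ and $a$ respectively.

Pull functions back along $H$ and tensor with $P$ over $C_0(X)$. This gives a morphism from the tensor product of $P$ with \eqref{bdry} to the tensor product of $P\otimes C\otimes C$ with
$$0\to C_0(\R)\to C[-\infty,\infty]\to\C^2\to0.$$
On quotients its two components are $1_P\otimes1_C\otimes\iota$ and $1_P\otimes\iota\otimes1_C$. On ideals, its composition with the Dirac class of $\R$ is $1_P\otimes\omega$, because $s$ trivializes the bundle equivariantly over $X$. The class of the last extension, composed with the Dirac class, is $\pm(-1,1)\in E_0(\C^2,\C)$. Naturality now gives the formula after tensoring with $1_P$, which suffices.
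\end{proof}

\begin{lemma}\label{boundary}
We have $\partial\circ\delta=\pm\mu(\iota\otimes1_{C_0(X)})$ in $K_0(R_C(X))$.
\end{lemma}

\begin{proof}
Since $\partial\circ\iota=0$, Lemma \ref{endpoints} shows that, for the appropriate sign, the class
$$w=(1_C\otimes\partial)\circ\omega\mp\iota\otimes1\in E_0^\Gamma(C_0(X),C\otimes C_0(X))$$
satisfies $w\circ\partial=0$. By exactness, $w$ factors through $i\colon C_0(X)\to C(\Xb)$.

Now $1_C\otimes\eps$ is invertible, by acyclicity and (BC). Hence so is its left inverse $m\circ(1_C\otimes q)$. The latter annihilates $1_C\otimes i$, so $1_C\otimes i=0$ in $E^\Gamma$, and consequently $1_C\otimes w=0$. But
$$w=(m\otimes1)\circ(1_C\otimes w)\circ(\iota\otimes1).$$
Thus $w=0$, and we apply $\mu$.
\end{proof}

Put $\theta=\PD_C(\delta)\in E_0^\Gamma(C,C)$. The next argument is that of \cite[Lemma 49]{E1}.

\begin{lemma}\label{linear}
We have $\theta=m\circ((\theta\circ\iota)\otimes1_C)$.
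\end{lemma}

\begin{proof}
Let $J=C_0(W)\rtimes\Gamma$. For $F\in C_0(W)$ and $f\in C$, the Busby map \eqref{busby} sends $F\otimes f$ to multiplication by the function $\tilde f(g)\tilde F(g^{-1}a,g^{-1})$ of $(g,a)\in\Gamma\times Z$. We claim that
$$(\tilde f(g)-f(a))\,\tilde F(g^{-1}a,g^{-1})\to0\quad\text{as }g\to\infty,$$
uniformly in $a$. By compactness it suffices to check this along sequences with $g_n\to\xi$, $g_n^{-1}\to\eta$ and $a_n\to a$. If $a=\xi$, the first factor tends to $0$. Otherwise $g_n^{-1}a_n\to\eta$, and the second factor tends to $F(\eta,\eta)=0$.

So on $J\otimes C$ the factor $C$ acts through the module structure of $\ell^2(\Gamma,C)$. That is, the extension restricted to $J\otimes C$ is obtained from its restriction to $J\otimes1$ by tensoring with $C$ and pushing forward along $m$. Since $\delta$ comes from $K_1(J)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}(1)]
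By Lemmas \ref{inverse} and \ref{boundary}, $s_{C\otimes C_0(X)}(\partial\circ\delta)=\pm p_X^*(\iota)$. So \eqref{index} gives $1_P\otimes(\theta\circ\iota)=\pm1_P\otimes\iota$. By Lemma \ref{linear}, $1_P\otimes\theta=\pm1$, and hence $\theta=\pm1_C$. Lemma \ref{descent} now yields
$$(1_A\otimes\Delta)\circ(\Dh\otimes1_A)=\pm1_A.$$
The sign is the same for all $\Gamma$, and changes if the flow is reversed. With Emerson's conventions it is $+$, as \cite[Theorem 41]{E1} shows for the free group on two generators, where $1_A\ne-1_A$. Lemma \ref{formal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}(2)]
Let $\Gamma$ and $Z$ now be as in part (2). A point $a\in Z$ is \emph{conical} if there are $h_n\in\Gamma$ and $b\ne b'$ with $h_na\to b$ and $h_nz\to b'$ for all $z\ne a$. If every point is conical, then $\Gamma$ is hyperbolic with boundary $Z$, by Bowditch \cite{Bo}. So suppose that $a$ is not conical. Then
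\begin{equation}\label{noncon}
d(ha,h)\to0\quad\text{in }\Gb\text{ as }h\to\infty.
\end{equation}
For otherwise there is a sequence with $h_na\to b$ and $h_n\to b'\ne b$. A subsequence converges to $b'$ off a single point, which must be $a$, and then $a$ is conical.

Take $B=C(Z)$, restrict \eqref{busby} to $R_B(Z)\otimes1$, and evaluate the coefficients at $a$. The resulting map to the Calkin algebra of $\ell^2\Gamma$ sends $Fu_k$ to $\tilde F(g^{-1}a,g^{-1})\rho_k$, for $F\in C(Z\times Z)$. By \eqref{noncon} it lifts to the representation $Fu_k\mapsto F(g^{-1}a,g^{-1}a)\rho_k$, so its class is zero. Forgetting the group action, we get $\mathrm{ev}_a\circ\PD_B(x)\circ\iota=0$ for all $x$. Since $\mathrm{ev}_a\circ\iota=1$, the identity of $C(Z)$ is not in the range of $\PD_B$. This proves the first assertion.

For the second, let $X$ be a finite model. For $y\in\Xb$ represent $C(\Xb)\rtimes\Gamma$ on $\ell^2\Gamma$ by
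$$(\pi_y(\phi u_k)\xi)(g)=\phi(g^{-1}y)\xi(gk).$$
By \eqref{noncon}, $\pi_{x_0}$ and $\pi_a$ agree modulo compact operators. So they define a difference homomorphism $K_0(C(\Xb)\rtimes\Gamma)\to\Z$. It vanishes on the image of $K_0(C^*\Gamma)$, since the two representations agree on $\Gamma$. It takes the value $1$ on $[p]$, since $\pi_a(p)=0$ and $\pi_{x_0}(p)$ is the projection onto the unit vector $g\mapsto c(g^{-1}x_0)$. But $[p]$ comes from $K_0^\tp(\Gamma;C_0(X))$, and hence from $K_0^\tp(\Gamma;C(\Xb))$. Thus $\eps_*$ is not surjective. Under (BC), Theorem \ref{main}(3) shows that $\Delta$ is not fundamental.
\end{proof}

\section{Examples}

\begin{cor}
In each of the following cases all the maps $\PD_B$ are bijective, $\Delta$ is a fundamental class, and the full and reduced crossed products of $C(Z)$ by $\Gamma$ are Poincar\'e duality algebras in $KK$-theory.
\begin{enumerate}
\item[(a)] $\Gamma$ has the Haagerup property and acts properly, cocompactly and isometrically on a proper CAT(0) space with visual boundary $Z$. This includes all proper cocompact actions on CAT(0) cube complexes, and all infinite finitely generated Coxeter groups acting on their Davis complexes.
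\item[(b)] $\Gamma$ is torsion-free, $Z$ is the boundary of an $E\mathcal Z$-structure in the sense of \cite{FL}, and either $\Gamma$ has the Haagerup property or the action on $Z$ is amenable.
\item[(c)] $\Gamma$ is a cocompact lattice in $SL_3(\R)$, and $Z\cong S^4$ is the visual boundary of the symmetric space.
\end{enumerate}
\end{cor}

\begin{proof}
A CAT(0) space with an action as in (a) is a classifying space for proper actions, and $\Gamma$ has a finite model \cite[Proposition A]{On}. A finite subgroup fixes a point, and geodesic contraction to that point contracts the visual compactification equivariantly. So visual boundaries are always acyclic. For the Haagerup property of the groups listed in (a), see \cite{CCJJV}.

In (b), $Z$ compactifies a free cocompact contractible ANR to a contractible space, and the compactification is small at infinity. The quotient is a compact ANR, so it has finite homotopy type \cite{We}. Thus there is a finite model and $Z$ is acyclic.

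It remains to check (BC) in (c). For $G=SL_3(\R)$, the $G$-space $Z$ is the double mapping cylinder of $G/Q_1\leftarrow G/Q_0\to G/Q_2$, where the $Q_i$ are the proper standard parabolic subgroups. Each $Q_i$ is solvable, or has a solvable normal subgroup with quotient $PGL_2(\R)$. So its $\gamma$-element is $1$, by \cite[Section 5]{Ka} and \cite{HK}. Inducing to $G$ and restricting to $\Gamma$, we see that $C(G/Q_i)$ is $KK^\Gamma$-equivalent to a proper algebra. Hence $D\otimes1_{C(G/Q_i)}$ is invertible. Now $C(Z)$ is an extension of $C(G/Q_1)\oplus C(G/Q_2)$ by the suspension of $C(G/Q_0)$, and linear interpolation gives an equivariant completely positive contractive section. The Five Lemma gives (BC). In all cases Theorem \ref{main}(3) applies.
\end{proof}

\begin{rmk}
Condition (BC) cannot be deleted from Theorem \ref{main}(3), even for CAT(0) groups. Let $\Lambda$ be a cocompact lattice in $Sp(2,1)$, and let $\Gamma=\Lambda\times\Z$ act on the product of the quaternionic hyperbolic plane with $\R$. The visual boundary is acyclic and has a fixed point, so $A$ has a character sending every $u_g$ to $1$. Since $\Lambda$ has property (T), there is a Kazhdan projection in $C^*\Lambda$, and the character shows that its class in $K_0(A)$ is nonzero. This projection acts as zero on $\ell^2\Gamma$, so its cap product with $\Delta$ vanishes. Thus $\Delta$ is not fundamental.

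We make no claim about dualities implemented by other classes when (BC) fails. Nor, apart from convergence actions, have we treated groups without a finite model.
\end{rmk}

\end{document}
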